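\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation and Setup}
\numberwithin{equation}{section}

\renewcommand\P{{\mathbf P}}
\newcommand\G{{\mathbf G}}
\newcommand\C{{\mathbf C}}
\newcommand\cA{{\mathcal A}}
\newcommand\cD{{\mathcal D}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cO{{\mathcal O}}
\newcommand\cP{{\mathcal P}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cS{{\mathcal S}}
\newcommand\cT{{\mathcal T}}
\newcommand\cU{{\mathcal U}}
\DeclareMathOperator\Hyp{Hyp}
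\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\ch{ch}

\title{A Torelli theorem for linear sections of every smooth hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and main results}

Let $X\subset\P^r$ be a smooth hypersurface of degree $d$, and let $\Hyp(d,m)$ be the moduli space of degree $d$ hypersurfaces in $\P^m$. Slicing $X$ by $m$-planes defines a {\sl moduli map}
\[
\mu_m:\G(m,r)\dashrightarrow\Hyp(d,m).
\]
When $m=1$, it records the cross-ratios of the $d$ points in which a line meets $X$. Once the source is smaller than the target, two questions arise:
\begin{enumerate}
\item Does a general section remember the plane that cut it?
\item Do the sections remember $X$?
\end{enumerate}

Patel \cite{Pat} answered question (1) affirmatively for a {\sl general} $X$ of degree $d>2r+1$. His proof studies $\mu_1$ near the lines meeting $X$ at the fewest possible points, and relies on versality and monodromy statements for general $X$. He points out that some condition on $X$ is needed, since the Fermat hypersurface is a counterexample.

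Work on {\sl arbitrary} smooth $X$ has mostly concerned the dimension of the image of $\mu_m$. Harris, Mazur and Pandharipande \cite{HMP} and Starr \cite{St} proved dominance when $r$ is large. Beauville \cite{Bea} determined when $\mu_{r-1}$ is constant. Generic finiteness was proved in various ranges by Aluffi and Faber \cite{AF}, by Patel, Riedl and Tseng \cite{PRT}, and by Bricalli and Pirola \cite{BP}. Reconstruction from hyperplane sections is studied in \cite{Hu}. For lines, we know of no answer to either question which applies to all smooth hypersurfaces.

The group $\Aut X$ of projective automorphisms is an evident obstruction in question (1). We show that it is the only one, and we answer question (2) at the same time.

\begin{theorem}\label{thm:main}
Let $X,X'\subset\P^r$ be smooth hypersurfaces of degree $d$, and let $1\le m<r$. Assume that
\[
d\ge 2r+3\ \text{ if } m=1,\qquad d\ge 2r+1\ \text{ if } m\ge2 .
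\]
Let $\Lambda$ be a general $m$-plane and $\Lambda'$ any $m$-plane. Then every projective isomorphism $\Lambda\to\Lambda'$ carrying $X\cap\Lambda$ to $X'\cap\Lambda'$ extends to a projective transformation carrying $X$ to $X'$.
\end{theorem}

\begin{corollary}\label{cor:main}
In this range, for every smooth $X$, the map $\mu_m$ has degree $|\Aut X|$ onto its image, and the closure of the image determines $X$ up to projective equivalence.
\end{corollary}

For lines, the bound on $d$ is within one of optimal. If $d\le 2r$, the fibers of $\mu_1$ have positive dimension. If $d=2r+1$, then $\mu_1$ is dominant for every smooth $X$ (see Lemma \ref{lem:dominant}), so its image says nothing about $X$. In the remaining degree we do not obtain the theorem for all $X$, but we can replace ``general'' by an explicit condition.

\begin{theorem}\label{thm:boundary}
Let $d=2r+2$. Suppose that the points of $X$ at which some line has contact of order at least $r+2$ form a set of codimension at least two in $X$. Then the conclusion of Theorem \ref{thm:main} holds for $m=1$ and every smooth $X'$.
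\end{theorem}

For a general $X$ the pointed lines in question depend on $r-3$ parameters. So these two theorems include the injectivity theorem of \cite{Pat}.

Our method is unrelated to that of \cite{Pat}. If $F$ and $F'$ define $X$ and $X'$, an isomorphism of line sections is a line on the smooth hypersurface $F(x)=F'(x')$ in $\P^{2r+1}$. Yu \cite{Yu} recently proved the de Jong--Debarre conjecture, together with the bound $n-3$ for the dimension of any family of lines on a smooth hypersurface of degree $d\ge n$ in $\P^n$. The families we must understand attain this bound exactly. The first step is therefore a description of the case of equality.

\begin{theorem}\label{thm:extremal}
Let $Y\subset\P^n$ be a smooth hypersurface of degree $d\ge n\ge3$, and let $S$ be a generically reduced component of its Fano scheme of lines with $\dim S=n-3$. Let $k$ be the codimension in $Y$ of the union of these lines. Then a general $\ell\in S$ lies in a $k$-plane $\Pi\subset Y$ all of whose lines belong to $S$. Moreover, $N_{\ell/\Pi}$ is the sum of all the summands $\cO(1)$ of $N_{\ell/Y}$.
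\end{theorem}

It then remains to prove that in our situation $k=r$, so that $\Pi$ is the graph of a linear map. We do this by confronting Bogomolov's inequality with a new bound on the second Chern character of quotients of the syzygy bundle of $Y$.

\begin{remark}
For the Fermat hypersurface, the case $m=1$ of Theorem \ref{thm:main} amounts to Sylvester's theorem that a general sum of $r+1$ powers of binary linear forms has a unique such expression \cite[\S1.3]{IK}. Our theorem extends this uniqueness to expressions $F(l_0,\dots,l_r)$ for every smooth form $F$.
\end{remark}

\begin{remark}
Smooth plane curves of degree at least four with isomorphic polarized Jacobians are projectively equivalent. So for $m=2$, Corollary \ref{cor:main} also holds for the period map.
\end{remark}

\begin{remark}
Proposition \ref{prop:polar}(1) is a form of the key inequality of \cite{Yu}, where it is proved by Schubert calculus. Lemma \ref{lem:M}, Proposition \ref{prop:yu}, and Lemma \ref{lem:cone} when $B$ is a point, are also from \cite{Yu}. We include proofs because we need to extend them. Lemma \ref{lem:nonzero} is a descent argument of Grauert--M\"ulich type, a technique brought to this subject in \cite{PRT}.
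\end{remark}

\subsection{Conventions}
We work over $\C$, and $\P(V)$ is the space of one-dimensional subspaces of $V$. We put $\delta=d-1$ and write $h$ for the hyperplane class. On a projective space we regard $\deg=c_1$ and $\ch_2$ as numbers.

\section{Quotients of the syzygy bundle}

\subsection{Restriction to polars}

\begin{definition}
Let $Y\subset\P(E)=\P^n$ be a smooth hypersurface with equation $H$ of degree $d\ge2$. Its {\sl syzygy bundle} $\cS_Y$ is the kernel of the surjection
\[
E\otimes\cO\longrightarrow\cO(\delta),\qquad v\longmapsto\partial_vH .
\]
\end{definition}

Thus $\cS_Y$ has rank $n$ and degree $-\delta$, and $\ch_2(\cS_Y)=-\delta^2/2$. The Koszul relations show that $\cS_Y(\delta)$ is globally generated.

\begin{proposition}\label{prop:polar}
Let $f:U\to\P^n$ be a morphism from a smooth projective variety. Let $\cQ$ be a coherent quotient of $f^*\cS_Y$ of rank $t$, with $\det\cQ\cong f^*\cO(c)$.
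\begin{enumerate}
\item If $t<\dim f(U)$, then $c\ge0$.
\item If $f$ is the inclusion of a $k$-plane and $t\le k-2$, then $\ch_2(\cQ)\ge-\delta c-c^2/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $j=1$ in the first case and $j=2$ in the second. Choose general vectors $v_1,\dots,v_t\in E$. Let $Z\subset U$ be cut out by the polars $\partial_{v_i}H$ and by $\dim U-t-j$ general very ample divisors, which in case (2) we take to be hyperplanes. All these divisors are general members of base point free systems. Hence $Z$ is smooth of pure dimension $j$, and $\ch(\cQ|_Z)=\ch(\cQ)|_Z$. Since $\dim f(U)\ge t+j$, we have $h^j\cdot Z>0$.

On $Z$, the vectors $v_i$ are sections of $f^*\cS_Y$. We claim that they give a basis of $\cQ$ at each generic point of $Z$. The variety of tuples $(z,v_1,\dots,v_t)$ with all $v_i\in(\cS_Y)_{f(z)}$ is a vector bundle over $U$, hence irreducible. The tuples for which $\cQ$ is not locally free at $z$ with basis $v_1,\dots,v_t$ lie in a proper closed subset. This subset meets a general fiber over $E^t$ in dimension less than $\dim U-t$, and so meets $Z$ in dimension less than $j$. This proves the claim, and gives an exact sequence
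\[
0\longrightarrow\cO_Z^{\,t}\longrightarrow\cQ|_Z\longrightarrow\mathcal R\longrightarrow0
\]
with $\mathcal R$ torsion. In case (1), $c\,(h\cdot Z)$ is the length of $\mathcal R$, so $c\ge0$.

In case (2), $Z$ is a smooth complete intersection surface. The sheaf $\mathcal R(\delta)$ is globally generated, so it has a filtration whose quotients are structure sheaves of proper closed subschemes $Z_i\subset Z$. Let $C_i$ be the divisorial part of $Z_i$. Then $\ch_2(\cO_{Z_i})\ge-C_i^2/2$, and $\sum C_i\sim ch$. Computing on $Z$, the Hodge index theorem gives
\[
\sum C_i^2\le\sum\frac{(C_i\cdot h)^2}{h^2}\le\frac{\left(\sum C_i\cdot h\right)^2}{h^2}=c^2h^2 .
\]
Therefore $(\ch_2(\cQ)+\delta c)\,h^2=\ch_2(\mathcal R(\delta))\ge-c^2h^2/2$.
\end{proof}

\subsection{A consequence of Bogomolov's inequality}

\begin{lemma}\label{lem:bog}
Let $\cA$ be a vector bundle on $\P^2$ which is trivial on a general line, and let $\mathcal B$ be a coherent quotient of degree $c'$. Then $\ch_2(\mathcal B)\ge\ch_2(\cA)-c'^2/2$.
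\end{lemma}

\begin{proof}
Every subsheaf of $\cA$ has degree at most zero. So the Harder--Narasimhan factors of the kernel of $\cA\to\mathcal B$ have degrees $e_i\le0$, and $\sum e_i=-c'$. Bogomolov's inequality \cite[Theorem 3.4.1]{HL} says that a slope-semistable torsion-free sheaf on $\P^2$ of rank $q$ and degree $e$ has $\ch_2\le e^2/2q$. The kernel therefore has $\ch_2\le\sum e_i^2/2\le c'^2/2$.
\end{proof}

\section{Families of lines of maximal dimension}

\begin{notation}
Throughout this section:
\begin{enumerate}
\item $Y\subset\P^n$ is a smooth hypersurface of degree $d\ge n\ge3$.
\item $S$ is a resolution of an irreducible closed $s$-dimensional family of lines on $Y$, and $\cU\to S$ is the universal line.
\item $R\subset Y$ is the union of the lines, $y=\dim R$, and $t=n-1-y$.
\item $e:\cU\to R^\nu$ is the evaluation map, lifted to the normalization of $R$.
\item $R^\circ\subset R^\nu$ is the open set where $R^\nu$ is smooth and $R^\nu\to\P^n$ is an immersion.
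\end{enumerate}
Over $R^\circ$, the affine tangent spaces form a subbundle $\widehat T$ of the pullback of $\cS_Y$. It has rank $y+1$, so the quotient has rank $t$.
\end{notation}

\subsection{Cones of lines}
Let $\ell=\P(\Lambda)$ be a general member of $S$. It meets the smooth locus of $R$, so $\widehat T$ determines a subbundle $\widehat T_\ell\subset\cS_Y|_\ell$ along all of $\ell$. Put
\[
M=\bigl(\widehat T_\ell/(\Lambda\otimes\cO_\ell)\bigr)(1)\subset N_{\ell/Y}\subset\cO_\ell(1)^{n-1}.
\]

\begin{lemma}\label{lem:M}
We have $T_\ell S\subset H^0(M)$ and $M\cong\cO(1)^a\oplus\cO^b$, where $y=a+b+1$. The bundle $\cS_Y|_\ell/\widehat T_\ell$ has degree $b-\delta$, and this is negative.
\end{lemma}

\begin{proof}
By generic smoothness of $e$, the sections in $T_\ell S$ span the fiber of $M$ at a general point of $\ell$. So they are sections of $M$, and $M$ has no negative summand. It has no summand of degree above one, because it lies in $\cO(1)^{n-1}$. It follows that $\deg\widehat T_\ell=-b$. Finally, $b\le y-1\le n-2<\delta$.
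\end{proof}

Let $S^\circ\subset S$ be a dense open set which embeds in the Grassmannian and on which the above holds with fixed $a$ and $b$.

\begin{lemma}\label{lem:cone}
Let $B\subset R^\circ$ be either a point, or the image of a line of $S^\circ$ which $e$ maps into $R^\circ$. Let $Z\subset e^{-1}(B)$ be an irreducible closed subvariety meeting the preimage of $S^\circ$. Then the lines parametrized by $Z$ sweep out a variety of dimension at most $t$.
\end{lemma}

\begin{proof}
Replace $Z$ by a resolution, and let $U\to Z$ be the pullback of $\cU\to S$. It has a tautological section $\sigma$ and natural maps $g:U\to R^\nu$ and $f:U\to\P^n$. Note that $g\sigma(Z)\subset B\subset R^\circ$.

Let $\cQ$ be the torsion-free quotient of $f^*\cS_Y$ which equals $f^*\cS_Y/g^*\widehat T$ on $g^{-1}(R^\circ)$. It is locally free along a general fiber of $U\to Z$, where it has degree $b-\delta$ by Lemma \ref{lem:M}. So $\det\cQ\otimes f^*\cO(\delta-b)$ is pulled back from $Z$. Its restriction to $\sigma(Z)$ is pulled back from a line bundle on $B$. That line bundle is trivial: either $B$ is a point, or $B\cong\P^1$ and the degree is zero, again by Lemma \ref{lem:M}.

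Thus $\det\cQ\cong f^*\cO(b-\delta)$ with $b-\delta<0$. Proposition \ref{prop:polar}(1) gives $\dim f(U)\le t$.
\end{proof}

\begin{proposition}[Yu]\label{prop:yu}
We have $s\le n-3$.
\end{proposition}

\begin{proof}
A component of a general fiber of $e$ has dimension $s+1-y$. Its lines sweep out a cone of dimension $s+2-y$. By Lemma \ref{lem:cone}, $s+2-y\le n-1-y$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:extremal}}
When $s=n-3$, the cone of lines through a general point is already as large as Lemma \ref{lem:cone} allows. We show that it cannot change when its vertex moves along one of the lines.

\begin{proof}[Proof of Theorem \ref{thm:extremal}]
After shrinking $S^\circ$, we have $T_\ell S=H^0(N_{\ell/Y})$ for all $\ell\in S^\circ$. By Lemma \ref{lem:M}, this space equals $H^0(M)$. Hence $M$ contains all the summands $\cO(1)$ of $N_{\ell/Y}$, and $n-3=2a+b$. It follows that
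\[
k=t=n-1-(a+b+1)=a+1 .
\]
Moreover, $T_\ell S$ generates $M$ at {\sl every} point of $\ell$. So $\cU\to\P^n$ has rank $y$ at every point of the fiber $\ell\subset\cU$. By the constant rank theorem, a neighborhood of such a point maps onto a smooth analytic branch of $R$. Consequently $e(\ell)\subset R^\circ$, and $e$ is smooth along $\ell$, of relative dimension $s+1-y=a$.

Fix $\ell\in S^\circ$. The scheme $e^{-1}(e(\ell))$ is smooth along $\ell$; let $Z$ be its component containing $\ell$. By Lemma \ref{lem:cone}, the lines of $Z$ sweep out an irreducible variety $\Pi$ of dimension at most $a+1$. For $x\in\ell$, let $Z_x$ be the component through $(\ell,x)$ of the fiber of $e$. Then $Z_x\subset Z$, and the lines of $Z_x$ sweep out a cone of dimension $a+1$ with vertex $x$. This cone must be $\Pi$. So every point of $\ell$ is a vertex of $\Pi$.

Now fix $x$, and let $(\ell',x)$ be a general point of $Z_x$. Then $\ell'\in S^\circ$, and $Z_x$ is also the component of the fiber through $(\ell',x)$. By the previous paragraph, every point $x'$ of $\ell'$ is a vertex of $\Pi$, and the lines in $\Pi$ through $x'$ belong to $S$. These points $x'$ are dense in $\Pi$. Since the vertices of a variety form a linear space, $\Pi$ is a $k$-plane, and all its lines belong to $S$. Finally, $N_{\ell/\Pi}=\cO(1)^a$ is a subbundle of $N_{\ell/Y}$, which has exactly $a$ summands $\cO(1)$.
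\end{proof}

\section{Lines on the hypersurface $F(x)=F'(x')$}

\begin{notation}
Throughout this section:
\begin{enumerate}
\item $V$ and $V'$ are vector spaces of dimension $r+1\ge3$.
\item $X\subset\P(V)$ and $X'\subset\P(V')$ are smooth hypersurfaces of degree $d\ge2r+1$, with equations $F$ and $F'$.
\item $n=2r+1$, and $Y\subset\P(V\oplus V')=\P^n$ is defined by $H=F(x)-F'(x')$. It is smooth of degree $d\ge n$.
\end{enumerate}
\end{notation}

\begin{definition}
A component $S$ of the Fano scheme of lines of $Y$ is {\sl dominant} if its general member projects isomorphically onto a general line of $\P(V)$.
\end{definition}

Our goal in this section is the following.

\begin{proposition}\label{prop:linear}
Let $S$ be a dominant component. Then Theorem \ref{thm:extremal} applies to $S$. If $k\ge2$ or $d\ge2r+3$, then $k=r$, and $\Pi$ is the graph of a linear isomorphism $g:V\to V'$ with $F'\circ g=F$.
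\end{proposition}

\subsection{Dominant components}

\begin{lemma}\label{lem:dominant}
The map $\Phi_F:\Hom(\C^2,V)\to\Sym^d(\C^2)^*$, $A\mapsto F\circ A$, is generically finite onto its image. Every dominant component $S$ is generically reduced of dimension $n-3$, and both projections $S\dashrightarrow\G(1,r)$ are defined and \'etale at a general point.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the fiber product of $\Phi_F$ and $\Phi_{F'}$. The open subscheme of $\Gamma$ where $(A,A'):\C^2\to V\oplus V'$ is injective is a principal $\mathrm{GL}_2$-bundle over the Fano scheme of $Y$. By Proposition \ref{prop:yu}, it has dimension at most $n+1=2r+2$, which is the dimension of $\Hom(\C^2,V)$. Take $F'=F$ and look near a general point of the diagonal. We see that $\Phi_F$ is generically finite onto its image, so its differential is generically injective. The same holds for $\Phi_{F'}$.

The component $\Gamma_S$ of $\Gamma$ over $S$ dominates $\Hom(\C^2,V)$. So both $\Gamma_S$ and its image in $\Sym^d(\C^2)^*$ have dimension $2r+2$, and therefore $\Gamma_S$ also dominates $\Hom(\C^2,V')$. At a general point of $\Gamma_S$, both $d\Phi_F$ and $d\Phi_{F'}$ are injective. Hence the Zariski tangent space of $\Gamma$ injects into each factor, and the lemma follows.
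\end{proof}

Fix a dominant component $S$, and let $k$ and $\Pi$ be as in Theorem \ref{thm:extremal}. If $\Pi$ met $\P(V')$ or $\P(V)$, then $\ell$ would move in $\Pi$ without changing one of its projections, contrary to Lemma \ref{lem:dominant}. So $\Pi$ is the graph of an isomorphism between subspaces $L\subset V$ and $L'\subset V'$ of dimension $k+1$. In particular $k\le r$, and Proposition \ref{prop:linear} follows once we know that $k=r$.

For the rest of this section we assume, for a contradiction, that $k<r$, and that $k\ge2$ or $d\ge2r+3$. Put
\[
\beta=r-k\ge1,\qquad \varepsilon=\delta-2\beta=2k+(d-2r-1).
\]
Our assumptions give
\begin{equation}\label{eq:eps}
\varepsilon\ge2k\qquad\text{and}\qquad\varepsilon\ge4 .
\end{equation}

By the last assertion of Theorem \ref{thm:extremal}, $\Pi$ is the only $k$-plane of $Y$ containing $\ell$, and it depends rationally on $\ell$. So the planes $\Pi$ form an irreducible family $\cP$, and $S$ is birational to the Grassmann bundle of lines in its members. Hence
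\[
\dim\cP=(2r-2)-2(k-1)=2\beta .
\]
Let $T$ be the tangent space of $\cP$ at a general $\Pi$, and identify $\Pi$ with $\P(L)$. Let $\ell=\P(\Lambda)$ be a general line in $\Pi$. Then $T$ is the quotient of $T_\ell S$ by $\Hom(\Lambda,L/\Lambda)$, so Lemma \ref{lem:dominant} gives isomorphisms
\begin{equation}\label{eq:T}
T\xrightarrow{\ \sim\ }\Hom(\Lambda,V/L),\qquad T\xrightarrow{\ \sim\ }\Hom(\Lambda,V'/L').
\end{equation}

\subsection{A second fundamental form}
Choose local holomorphic coordinates $u$ on $\cP$ near $\Pi$. Choose linear embeddings $\iota_u:L\to V\oplus V'$, holomorphic in $u$, whose images are the corresponding planes. The map
\[
\rho(u,z)=\iota_u(z)=\bigl(x(u,z),\,x'(u,z)\bigr)
\]
parametrizes the affine cone over $R$, and $H\circ\rho=0$. Since $\dim R=n-1-k=k+2\beta$, the map $\rho$ is generically an immersion.

Identify a tangent vector $(\alpha,w)\in T\oplus L$ at the point $z\in L$ with the element $(\alpha\otimes z,w)$ in the fiber at $[z]$ of the bundle
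\[
\cT=(T\otimes\cO_\Pi(-1))\oplus(L\otimes\cO_\Pi).
\]
The first and second derivatives of $\rho$ are
\[
(\partial_\alpha\iota)(z)+\iota(w)\qquad\text{and}\qquad
(\partial_\alpha\partial_{\alpha'}\iota)(z)+(\partial_\alpha\iota)(w')+(\partial_{\alpha'}\iota)(w).
\]
These formulas define homomorphisms on all of $\Pi$,
\[
d\rho:\cT\longrightarrow(V\oplus V')\otimes\cO_\Pi,\qquad
d^2\rho:\cT\otimes\cT(1)\longrightarrow(V\oplus V')\otimes\cO_\Pi .
\]
The first is injective as a map of sheaves, and its image lies in $\cS_Y|_\Pi$. We put $\cQ=\cS_Y|_\Pi/d\rho(\cT)$. Modulo $h^3$,
\begin{equation}\label{eq:chQ}
\ch(\cQ)=k-\varepsilon h-\left(\delta^2/2+\beta\right)h^2 .
\end{equation}

\begin{definition}
Let $\cF_1$ be the kernel of $dx:\cT\to V\otimes\cO_\Pi$, and let $\cF_2$ be the kernel of $dx':\cT\to V'\otimes\cO_\Pi$.
\end{definition}

\begin{lemma}\label{lem:F}
For $i=1,2$:
\begin{enumerate}
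\item $\cF_i$ restricts to $\cO(-2)^\beta$ on a general line of $\Pi$;
\item $\cF_i(\beta+1)$ is generated at the generic point by its global sections;
\item if $k\ge2$, then $\ch_2(\cF_i(2))\ge-\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sheaf $\cF_1$ is the kernel of the induced map $T\otimes\cO(-1)\to(V/L)\otimes\cO$, which is a $\beta\times2\beta$ matrix of linear forms. By \eqref{eq:T}, its restriction to a general line is a sum of $\beta$ copies of the Euler surjection $\cO(-1)^2\to\cO$. This proves (1), and Cramer's rule gives (2). The cokernel of the matrix misses a line, so it is supported in codimension at least two and has $\ch_2\ge0$. Thus
\[
\ch_2(\cF_1(2))\ge2\beta\ch_2(\cO(1))-\beta\ch_2(\cO(2))=-\beta .
\]
The same argument applies to $\cF_2$.
\end{proof}

Let $\xi_i$ be a local section of $\cF_i$. Then $d\rho(\xi_1)$ lies in $V'$ and $d\rho(\xi_2)$ lies in $V$, so these two vectors are orthogonal for the Hessian of $H=F-F'$. Differentiating $H\circ\rho=0$ twice, we find that $d^2\rho(\xi_1,\xi_2)$ lies in $\cS_Y$. We obtain a homomorphism
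\[
\theta:\cF_1\otimes\cF_2(1)\longrightarrow\cQ .
\]

\begin{lemma}\label{lem:nonzero}
For general $\Pi$, the image of $\theta$ has positive rank.
\end{lemma}

\begin{proof}
Suppose not. At a general point $(u,z)$, consider the $\beta$-dimensional space
\[
D=d\rho(\ker dx')=\operatorname{im}(d\rho)\cap V .
\]
It depends only on the plane and the point of the plane, and does so algebraically. It lies in $\ker dF_x$, the fiber of $\cS_X$ at $[x]$.

Let $\xi_1$ and $\xi_2$ be local vector fields in the variables $(u,z)$, lying in $\ker dx$ and $\ker dx'$ respectively. The function $\xi_2\rho$ takes values in $V$, and so does its derivative $\xi_1\xi_2\rho$. Modulo $\operatorname{im}(d\rho)$, this derivative equals $d^2\rho(\xi_1,\xi_2)$, which is zero by assumption. Hence $\xi_1\xi_2\rho$ lies in $D$. This says that $D$ is locally constant on the fibers of $x$.

The pairs $([x],D)$ therefore fill out an irreducible variety $W$ which is generically finite and dominant over $\P(V)$. By Bertini's theorem, the preimage in $W$ of a general line of $\P(V)$ is irreducible. But such a line is the projection of a general line in a general $\Pi$, so it lifts to $W$. Hence $W\to\P(V)$ is birational, and the spaces $D$ are the general fibers of a saturated subsheaf $\cD\subset\cS_X$ of rank $\beta$.

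On a general line, $\cD$ contains $d\rho(\cF_2)\cong\cO(-2)^\beta$. So $\cS_X/\cD$ has degree at most $2\beta-\delta=-\varepsilon<0$. Its rank is $k<r$. This contradicts Proposition \ref{prop:polar}(1), applied to $X$.
\end{proof}

\subsection{The proof of Proposition \ref{prop:linear}}

\begin{lemma}\label{lem:kbeta}
We have $k\le\beta$, and hence $\delta\ge4k$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:F}(2) and \ref{lem:nonzero}, there is an injection $\cO_\Pi(-2\beta-1)\to\cQ$. Its cokernel is a quotient of $\cS_Y|_\Pi$ of rank $k-1$ and degree $2\beta+1-\varepsilon$. By Proposition \ref{prop:polar}(1) and \eqref{eq:eps}, we get $2\beta+1\ge\varepsilon\ge2k$. So $k\le\beta$, and $\delta=2\beta+\varepsilon\ge4k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
Let $\cG\subset\cQ$ be the image of $\theta$, and let $q\ge1$ be its rank. Put
\[
c=\deg(\cQ/\cG),\qquad c'=\deg\cG(3).
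\]
Proposition \ref{prop:polar}(1) gives $c\ge0$. The sheaf $\cG(3)$ is a quotient of $\cA=\cF_1(2)\otimes\cF_2(2)$, which is trivial on a general line, so $c'\ge0$. By \eqref{eq:chQ} and \eqref{eq:eps},
\begin{equation}\label{eq:cc}
0\le c+c'=3q-\varepsilon\le k .
\end{equation}
Since $\varepsilon\ge4$, this forces $q\ge2$. In particular $k\ge2$, and $\cQ/\cG$ has rank at most $k-2$.

Restrict to a general $2$-plane in $\Pi$; this does not change degrees or $\ch_2$. There the $\cF_i$ are reflexive, hence locally free, and Lemma \ref{lem:F} gives $\ch_2(\cA)\ge-2\beta^2$. By Lemma \ref{lem:bog},
\[
\ch_2(\cG)=\ch_2(\cG(3))-3c'+\frac{9q}{2}\ \ge\ -2\beta^2-\frac{c'^2}{2}-3c' .
\]
Combining this with \eqref{eq:chQ} and Proposition \ref{prop:polar}(2), we find
\[
-\delta c-\frac{c^2}{2}\ \le\ \ch_2(\cQ/\cG)\ \le\ -\frac{\delta^2}{2}+2\beta^2+\frac{c'^2}{2}+3c' .
\]
Since $\delta\ge3$, it follows from this and \eqref{eq:cc} that
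\[
\frac{\delta^2}{2}-2\beta^2\ \le\ \delta(c+c')+\frac{(c+c')^2}{2}\ \le\ \delta k+\frac{k^2}{2}.
\]
The left side equals $\delta\varepsilon-\varepsilon^2/2$. As $2k\le\varepsilon\le\delta$, it is at least $2k\delta-2k^2$. We conclude that $\delta\le5k/2$, which contradicts Lemma \ref{lem:kbeta}. Hence $k=r$.
\end{proof}

\section{Proofs of the main theorems}

We keep the hypersurface $Y$ of the previous section.

\subsection{The proof of Theorem \ref{thm:main}}
There are finitely many dominant components, each of dimension $\dim\G(1,r)$. So there is a dense open set $\Omega\subset\G(1,r)$ with the following property: every line of $Y$ which projects isomorphically onto a member of $\Omega$ is general in a dominant component, in the sense required above.

\begin{proof}[Proof of Theorem \ref{thm:main}]
A general $m$-plane $\Lambda$ contains a member of $\Omega$ and does not lie in $X$. Lift the given isomorphism $\Lambda\to\Lambda'$ to a linear map $\gamma$, scaled so that $F'\circ\gamma=F|_\Lambda$. The graph of $\gamma$ is an $m$-plane $\Pi_0\subset Y$. Choose a line $\ell\subset\Pi_0$ lying over a member of $\Omega$, and let $\Pi$ be the $k$-plane that Theorem \ref{thm:extremal} attaches to it.

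The bundle $N_{\ell/\Pi_0}=\cO(1)^{m-1}$ lies in $N_{\ell/Y}$, hence in $N_{\ell/\Pi}$. So $\Pi_0\subset\Pi$, and $k\ge m$. Thus $k\ge2$ or $d\ge2r+3$. By Proposition \ref{prop:linear}, $\Pi$ is the graph of a linear isomorphism $g$ with $F'\circ g=F$. Since $\Pi_0\subset\Pi$, the map $g$ extends $\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Taking $X'=X$, we see that a general fiber of $\mu_m$ is an orbit of $\Aut X$. This finite group acts faithfully on $\G(m,r)$, so a general orbit has $|\Aut X|$ elements. If the images for $X$ and $X'$ have the same closure, then a general section of $X$ is also a section of $X'$, and the theorem applies.
\end{proof}

\subsection{The proof of Theorem \ref{thm:boundary}}
We need a known fact about contact orders; compare \cite{PRST}.

\begin{lemma}\label{lem:contact}
No line through a general point of $\P^r$ has contact of order greater than $r$ with $X$.
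\end{lemma}

\begin{proof}
Suppose that lines with contact of order at least $j$ cover $\P^r$, where $j\le d$. Parametrize them so that the contact occurs at a fixed point $p\in\P^1$. The first-order deformations of a general one are sections of the kernel $K$ of the surjection $T_{\P^r}|_\ell\to\cO_\ell(d)|_{jp}$ given by $dF$, and they generate $K$ at a general point. So $K$ has no negative summand. It contains $T_\ell(-p)=\cO(1)$, and therefore $1\le\deg K=r+1-j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
By the proof of Theorem \ref{thm:main}, it suffices to exclude a dominant component $S$ with $k=1$. Suppose that one exists. By Lemma \ref{lem:dominant}, the roles of $X$ and $X'$ are symmetric. So it is enough to find a divisor in $X'$ at each point of which some line has contact of order at least $r+2$.

The affine cone over $R$ has dimension $2r$ and dominates $V$. Let $\Sigma\subset V'$ be a component of its fiber over a general $x\in V$. Then $\dim\Sigma=r-1$, and $F'$ takes the constant value $F(x)\ne0$ on $\Sigma$. The points at infinity of $\Sigma$ therefore form a divisor in $X'$. Let $z$ be one of them.

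Fix Hermitian metrics. Choose general points $x_j'\in\Sigma$ tending to infinity with $[x_j']\to z$. Each $(x,x'_j)$ lies on a line of $S$ which projects isomorphically to $\P(V)$. Parametrize this line by $(A_j,A_j')$, so that $w=(1,0)$ maps to $(x,x_j')$ and $A_j(0,1)$ is a unit vector orthogonal to $x$. After passing to a subsequence, the binary forms $F\circ A_j=F'\circ A'_j$ converge to the restriction $G$ of $F$ to a line through $x$. We have $G(w)\ne0$, and the roots of $G$ have multiplicity at most $r$ by Lemma \ref{lem:contact}.

Take a singular value decomposition
\[
A_j'=B_j\operatorname{diag}(\sigma_j,\tau_j)K_j,\qquad\sigma_j\ge\tau_j\ge0,
\]
with $B_j:\C^2\to V'$ isometric and $K_j$ unitary. Then $\sigma_j\to\infty$. We may assume that $B_j\to B$ and $K_j\to K$. The point $z$ lies on the line $\ell'=B(\P^1)$.

Let $c_{ij}$, $c_i$ and $g_i$ be the coefficients of $u^{d-i}v^i$ in the forms $F'\circ B_j$, $F'\circ B$ and $G\circ K^{-1}$. Then
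\[
c_{ij}\to c_i\qquad\text{and}\qquad c_{ij}\,\sigma_j^{d-i}\tau_j^{\,i}\to g_i .
\]
Let $i_0$ be the largest index with $g_{i_0}\ne0$. Then $i_0\ge d-r=r+2$, and $\sigma_j^{d-i_0}\tau_j^{\,i_0}$ is bounded away from zero.

If $\sigma_j/\tau_j$ is bounded, then all the $c_i$ vanish, and $z\in\ell'\subset X'$. Otherwise we may assume that $\sigma_j/\tau_j\to\infty$. Then $c_i=0$ for $i<i_0$, so $\ell'$ has contact of order at least $i_0$ at $p=[B(1,0)]$. If $z=p$, we are done. If $z\ne p$, then $Kw$ is a multiple of $(0,1)$, and $G(w)\neq0$ gives $i_0=d$. So $\ell'$ meets $X'$ to order $d$ at $p$ and also at $z$, and again $\ell'\subset X'$. In every case, $\ell'$ has contact of order at least $r+2$ at $z$.
\end{proof}

\section{Further questions}

We do not know whether the hypothesis of Theorem \ref{thm:boundary} can be removed. The first open case is that of smooth plane sextics with a hyperflex.

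\begin{remark}
Degree $2r+2$ really is special, as the classical Gale transform \cite{DO} shows. A general $(r+1)$-dimensional subspace $V\subset\C^{2r+2}$ meets the coordinate hyperplanes in an arrangement of degree $2r+2$, and so does $V^\perp$. The line sections of the first arrangement are the tuples $a\in\C^{2r+2}$ for which coordinatewise multiplication by $a$ induces a singular map $V\to\C^{2r+2}/V$. Transposing this map shows that the two arrangements have the same line sections. The resulting correspondence between lines is not linear in general.
\end{remark}

For $m\ge2$, the bound $d\ge2r+1$ should be far from optimal. One expects the conclusion of Theorem \ref{thm:main}, with few exceptions, as soon as $\binom{d+m}{m}>(m+1)(r+1)$. Even the rank of $\mu_m$ is unknown in this generality. For Fermat hypersurfaces it is given by the Alexander--Hirschowitz theorem \cite{AH}, which shows that the rank is not always maximal: plane sections of the Fermat quartic threefold are Clebsch quartics.

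Finally, it would be useful to remove the reducedness assumption from Theorem \ref{thm:extremal}, and to classify the families with $k=1$ when $d$ is large.

\begin{thebibliography}{PRST}

\bibitem[AF]{AF} P.~Aluffi and C.~Faber, \emph{Linear orbits of smooth plane curves}, J. Algebraic Geom. \textbf{2} (1993), 155--184.

\bibitem[AH]{AH} J.~Alexander and A.~Hirschowitz, \emph{Polynomial interpolation in several variables}, J. Algebraic Geom. \textbf{4} (1995), 201--222.

\bibitem[Bea]{Bea} A.~Beauville, \emph{Sur les hypersurfaces dont les sections hyperplanes sont \`a module constant}, The Grothendieck Festschrift I, Birkh\"auser, 1990, 121--133.

\bibitem[BP]{BP} D.~Bricalli and G.~P.~Pirola, \emph{On the maximal variation problem and Lefschetz pencils}, arXiv:2606.27893.

\bibitem[DO]{DO} I.~Dolgachev and D.~Ortland, \emph{Point sets in projective spaces and theta functions}, Ast\'erisque \textbf{165} (1988).

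\bibitem[HL]{HL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press, 2010.

\bibitem[HMP]{HMP} J.~Harris, B.~Mazur and R.~Pandharipande, \emph{Hypersurfaces of low degree}, Duke Math. J. \textbf{95} (1998), 125--160.

\bibitem[Hu]{Hu} Y.~Hu, \emph{On the families of hyperplane sections of some smooth projective varieties}, arXiv:2003.06303.

\bibitem[IK]{IK} A.~Iarrobino and V.~Kanev, \emph{Power sums, Gorenstein algebras, and determinantal loci}, Lecture Notes in Math. \textbf{1721}, Springer, 1999.

\bibitem[Pat]{Pat} A.~Patel, \emph{Moduli of linear sections of a general hypersurface}, arXiv:1605.01788.

\bibitem[PRST]{PRST} A.~Patel, E.~Riedl, G.~Smith and D.~Tseng, \emph{Lines highly tangent to a hypersurface}, Proc. Amer. Math. Soc. \textbf{154} (2026).

\bibitem[PRT]{PRT} A.~Patel, E.~Riedl and D.~Tseng, \emph{Moduli of linear slices of high degree smooth hypersurfaces}, Algebra Number Theory \textbf{18} (2024).

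\bibitem[St]{St} J.~Starr, \emph{Fano varieties and linear sections of hypersurfaces}, preprint, 2006.

\bibitem[Yu]{Yu} C.~Yu, \emph{Dimensions of Fano schemes of lines on hypersurfaces}, arXiv:2610.38812.

\end{thebibliography}

\end{document}
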